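# Breakdown of NRQCD factorization for P-wave quarkonium production in hadron collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** I show that the NRQCD factorization formula for inclusive production of a single $P$-wave quarkonium in hadron collisions fails at next-to-next-to-leading order. The failure occurs at leading order in the velocity $v$, and in the Coulombic limit, where all relevant scales are perturbative. The two incoming partons leave behind a chromoelectric field that makes the color singlet and color octet amplitudes interfere. The result is a process-dependent term of relative order $\alpha_s^2\ln(1/v^2)$. I express it through tree amplitudes for any partonic channel and evaluate it in closed form for $q\bar q\to\chi_J g$ and $qg\to\chi_J q$. The term is absent when at most one parton is incoming. It has no associated pole in dimensional regularization, so conventional matching does not reveal it.

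## 1 Introduction

A heavy quark pair is created in a time $1/m$ and needs a time $1/(mv^2)$ to bind. Non-relativistic QCD (NRQCD) turns this separation into a formula for the production of a quarkonium $H$ [1]:

$$
d\sigma=\sum_{i,j}\int dx_1dx_2\,f_i(x_1)f_j(x_2)\sum_n d\hat\sigma_{ij\to Q\bar Q[n]+X}\,\langle{\cal O}^H_n\rangle . \tag{1}
$$

The coefficients $d\hat\sigma$ are to be independent of the binding, and the matrix elements independent of the collision.

Beneke's review [2] applies (1) to transverse momentum distributions and to total cross sections. It notes that the cancellation of soft gluons was unproven, and argues for it in two steps. Factorization is plausible in the Coulombic limit $mv^2\gg\Lambda$, where binding is complete before the hadron remnants can act. And since perturbative matching does not see the ordering of the low scales, it should then hold in perturbation theory generally.

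Later work has supported (1). Nayak, Qiu and Sterman [3] found that the octet matrix elements need a light-like Wilson line, and that their two-loop infrared poles do not depend on its direction. This was confirmed in Refs. [4,5], and an all-order argument was proposed in Ref. [6]. Factorization into fragmentation functions at large $p_t$ is developed in Ref. [7], and the matrix elements have been reduced to gluonic correlators [8]. Pseudoscalar hadroproduction is now known at next-to-next-to-leading order (NNLO) [9].

The known failures of factorization involve something extra: a third heavy quark [10], a second quarkonium [11], a small measured $p_t$ [12], or an exclusive final state [13].

The two-loop tests [3–5], however, contain one light-like line, and the NNLO coefficients [9] concern a point-like singlet, to which soft gluons do not couple. None of them probes two incoming partons acting together on a color dipole. I find that they produce at the position of the pair, in its rest frame, the field

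$$
g\mathbf E^c(t)=\frac{2\alpha_s^2}{t^2}\,f^{cde}\,T_1^dT_2^e\,(\mathbf n_1-\mathbf n_2), \tag{2}
$$

where $T_{1,2}$ are their color operators and $\mathbf n_{1,2}$ their directions of flight. This field converts $S$-wave octet pairs into $P$-wave singlet pairs, with equal amplitude per unit of $\ln t$. As a consequence, (1) fails even in the Coulombic limit.

Several ingredients have precedents. Hoyer and Peigné [14] postulated, on phenomenological grounds, a comoving field present in hadroproduction and absent in photoproduction. The longitudinal field of colliding color charges is familiar from nuclear collisions [15]. The initial-state phase that enters below also causes super-leading logarithms [16]. Single chromoelectric insertions were studied for open heavy pairs in Ref. [17], where they did not contribute at the order considered.

Section 2 sets up the effective theory and Sect. 3 derives (2). Section 4 gives the cross sections and shows that they cannot be brought into the form (1).

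## 2 Effective theory and factorization

### 2.1 The production amplitude

I take $m\gg mv\gg mv^2\gg\Lambda$ and $p_t\sim m$, and consider unpolarized $\chi_J$ production. The tools are the expansion by regions [18] and potential NRQCD [19], in $d=4-2\epsilon$ dimensions. I work in the quarkonium rest frame, with $D_\mu=\partial_\mu+igA_\mu$ and $(X\times Y)^c=f^{cde}X^dY^e$.

The hard collision creates a spin-triplet pair at separation $\mathbf r=\mathbf x_Q-\mathbf x_{\bar Q}=0$. Expanded in the relative momentum $\mathbf p$, the relevant part of its amplitude is

$$
{\cal M}_8^c\,|8,c\rangle+\mathbf p\cdot\boldsymbol{\cal M}_1\,|1\rangle , \tag{3}
$$

with normalized color states. Each light parton becomes a Wilson line $W_a$ along $n_a=(1,\mathbf n_a)$. Its color operator $T_a$ is defined as if it were outgoing, so that $\sum_aT_a\boldsymbol{\cal M}_1=0$.

The pair then evolves with the singlet or octet Hamiltonian $H_{1,8}=\mathbf p^2/m+V_{1,8}(r)$. The two sectors are connected by the dipole interaction $-\mathbf r\cdot g\mathbf E^c/\sqrt{2N_c}$. Apart from the $W_a$, the amplitude for a bound state $\chi$ of energy $E_\chi$ is therefore

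$$
{\cal A}=\mathbf w\cdot\boldsymbol{\cal M}_1+\frac{i}{\sqrt{2N_c}}\int_0^\infty\! dt\;\mathbf K(t)\cdot g\mathbf E^b(t,\mathbf 0)\,\Phi^{bc}(t)\,{\cal M}_8^c . \tag{4}
$$

Here $\Phi(t)$ is the adjoint Wilson line from $0$ to $t$ along the time axis, $\mathbf w=\langle\chi|\mathbf p|\mathbf r=0\rangle$ is proportional to $R'(0)$, and

$$
\mathbf K(t)=\langle\chi|\,\mathbf r\,e^{-i(H_8-E_\chi)t}|\mathbf r=0\rangle\equiv\frac{2t}{m}\,\mathbf w\,k(t). \tag{5}
$$

At early times the motion is free, $\mathbf r(t)=\mathbf r+2\mathbf pt/m$, so $k(0)=1$. For $t\gg1/(mv^2)$ the function $k$ oscillates and decays, because $H_8-E_\chi$ has a continuous, strictly positive spectrum. Hence

$$
L\equiv{\rm Re}\int_{1/m}^\infty\frac{dt}{t}\,k(t)\equiv\ln\frac{m}{\bar E},\qquad \bar E\sim mv^2 . \tag{6}
$$

Like a Bethe logarithm, $\bar E$ depends on the state and on the potentials.

### 2.2 Power counting and the diagonal terms

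Both terms of (4) are proportional to $\mathbf w$, and $\int dt\,t\,g\mathbf E$ is dimensionless. They are thus of the same order in $v$. Further multipole insertions are suppressed. Gluons of energy $mv$ attached to the light partons give scaleless integrals, since on that time scale the heavy quarks are static and coincident.

The square of the first term in (4) gives $\langle{\cal O}_1({}^3P_J)\rangle$. The square of the second contains two electric fields, and the light partons first enter it at order $g^4$, in three ways.

1. Exchanges among the light lines alone cancel by unitarity.

2. If the two fields are attached to different lines, one obtains a product of two of the contact terms found in Sect. 3.1. There is no logarithm.

3. All other graphs involve a single light line. Here an incoming line may be replaced by an outgoing one. They differ by a complete light-like line, which is invariant under translations along $n$. It can produce from the vacuum only states with $n\cdot P=0$, whose contribution is scaleless.

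The graphs of the third kind are those of Refs. [3–5], which show that the two-loop divergence, and hence the logarithm, is independent of $n$. Color conservation then sums the lines into one adjoint line. To logarithmic accuracy, the square of the second term gives the gauge-completed $\langle{\cal O}_8({}^3S_1)\rangle$.

### 2.3 The interference term

What remains has no counterpart in (1):

$$
\delta|{\cal A}|^2=\frac{4}{m\sqrt{2N_c}}\,{\rm Re}\int_0^\infty\! dt\;t\,k(t)\;i\,(\mathbf w\cdot\boldsymbol{\cal M}_1)^\dagger\;\mathbf w\cdot\mathbf G^c(t)\,{\cal M}_8^c , \tag{7}
$$

$$
\mathbf G^c(t)=\langle0|\,\bar{\rm T}\Big[\prod_aW_a^\dagger\Big]\;{\rm T}\Big[g\mathbf E^b(t,\mathbf 0)\,\Phi^{bc}(t)\prod_aW_a\Big]|0\rangle . \tag{8}
$$

$\mathbf G^c$ is a matrix in the color space of the light partons. A contribution concentrated at $t=0$ multiplies $|R'(0)|^2$ and can be assigned to the singlet coefficient. A tail proportional to $1/t^2$ produces the logarithm (6).

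Only part of this tail is needed. In a color basis built from traces of generators, spin-summed products of tree amplitudes are real. They stay real when $T_a^c$ or $T_a\cdot T_b$ is inserted with a real coefficient. I call such contributions to $\mathbf G$ *real*. Because of the factor $i$ in (7), they give no term proportional to $L$. The structures $iT_a^c$ and $(T_a\times T_b)^c$ are *imaginary*, and these contribute.

## 3 The chromoelectric field of the hard partons

### 3.1 One loop

At order $g^2$, real and virtual exchange combine into the retarded propagator $\theta(x^0)D(x^2)$, where

$$
D(s)=\frac{s_+^{\,\epsilon-1}}{2\pi^{1-\epsilon}\Gamma(\epsilon)} .
$$

Integrating along an outgoing line gives, in Feynman gauge,

$$
gA_\nu=\alpha_sT_a\,\frac{(\pi\mu^2x^2)_+^\epsilon}{\Gamma(1+\epsilon)}\;\partial_\nu\ln(n_a\cdot x). \tag{9}
$$

An incoming line equals an outgoing line with the same $T_a$, plus a complete line of charge $-T_a$. The latter carries the plane wave

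$$
A_\nu=-gT_a\,n_{a\nu}\,\delta(n_a\cdot x)\,V(x_\perp),\qquad V=\frac{\Gamma(-\epsilon)}{4\pi^{1-\epsilon}}\,(x_\perp^2)^\epsilon , \tag{10}
$$

which does not reach the pair at $t>0$.

A potential $F(x^2)\,\partial_\nu\ln(n\cdot x)$ has the electric field $\mathbf E(t,\mathbf 0)=-2F'(t^2)\,\mathbf n$. For incoming and outgoing partons alike, therefore,

$$
\mathbf G^{(1)}=-2\epsilon\,\alpha_s\,\frac{(\mu t)^{2\epsilon}}{t^2}\sum_aT_a\mathbf n_a\;[1+O(\epsilon)] . \tag{11}
$$

This vanishes in four dimensions for $t>0$ and leaves only a real contact term in (7). Factorization holds at next-to-leading order.

At the next order, (11) is multiplied by the poles of the hard corrections, both virtual and real. The sum $\sum_aT_a\mathbf n_a$ is unchanged by a collinear splitting, so collinear poles cancel or are absorbed in the parton distributions. Simple soft poles remain. Their real parts give real contributions to $\mathbf G$, while their phases give imaginary ones. I include these products in the renormalized two-loop function $\mathbf G^{(2)}$. Since its lower-order term vanishes as $\epsilon\to0$, $\mathbf G^{(2)}$ is independent of $\mu$ and is a constant times $1/t^2$.

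### 3.2 Reduction to a classical field

Write the fields in the amplitude and in its conjugate as $A_\pm=A\pm\eta/2$, as is usual for inclusive observables [20]. The $\eta\eta$ propagator vanishes and the $A\eta$ propagator is retarded.

The two Wilson lines of a light parton cancel at $\eta=0$. Every parton that takes part must therefore supply an $\eta$. The $\eta$ in $\mathbf E$ can be dropped, because no Wilson line enters the future of the point $(t,\mathbf 0)$. At order $g^4$ there are three classes of graphs.

1. No light line takes part. These graphs vanish by rotational invariance.

2. One light line takes part and $\Phi$ supplies no $\eta$. These graphs give the expectation value of a real functional of $A$, which is a Hermitian color matrix. They are real multiples of $T_a^c\mathbf n_a$ and can be discarded.

3. Two different lines supply an $\eta$, one of which may be $\Phi$. Each $\eta$ must be joined to $\mathbf E\Phi$ by retarded propagation. At this order only trees are possible.

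The trees build the second-order retarded solution of the classical Yang–Mills equations, including the precession of the charges and the parallel transport by $\Phi$. The field equation is

$$
\Box A^{(2)}_\nu=j^{(2)}_\nu+g\,A^{(1)\mu}\times\big(2\partial_\mu A^{(1)}_\nu-\partial_\nu A^{(1)}_\mu\big). \tag{12}
$$

The line $\Phi[A+\eta/2]$ acts as a static source of charge $T_0$, equal to half the octet generator.

Between $\boldsymbol{\cal M}_1^\dagger$ and ${\cal M}_8$, color conservation gives $\sum_{b\ne a}T_a\times T_b=\frac i2N_cT_a$, where the sum runs over light partons. Direct contraction gives $T_a\times T_0=-\frac i2N_cT_a$. The bilinears thus obey the same relations as those of commuting charges with vanishing sum. It suffices to solve the classical problem for such charges.

### 3.3 Outgoing partons

Suppose first that all light lines are outgoing. Let their color leave the static source during a short interval $0<t<t_0$, with a smooth distribution in angle. Since the field is bilinear in the charges, the angular smearing loses no information.

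This modified problem gives $\mathbf G^{(2)}$ directly in four dimensions. For $t\gg t_0$ its field is the sum of two regions: the dimensionally regularized field of the original sources, and the first-order field of charges shifted at short distances. This is the same sum that defines $\mathbf G^{(2)}$, with $t_0$ in place of $1/m$. The poles of the shifts agree in the two cases, because they cancel the same ultraviolet poles of $A^{(2)}$. Their finite parts multiply (11) and drop out.

The modified problem can be solved exactly, by a field of the type studied by Trautman [21]. Let $u=t-r$, and let the outgoing null current be $g\varrho(u,\Omega)/r^2$. Take

$$
A_\mu dx^\mu=g\left[\frac{q(u)}{4\pi r}+\varphi(u,\Omega)\right]du . \tag{13}
$$

With $ds^2=du^2+2\,du\,dr-r^2d\Omega^2$, the $u$ and angular components of $D_\mu F^{\mu\nu}=j^\nu$ hold identically for $r>0$. The $r$ component is

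$$
\nabla_\Omega^2\varphi+\frac{q'(u)}{4\pi}-\alpha_s\,\varphi\times q=-\varrho . \tag{14}
$$

Choose $\varphi$ with zero angular mean. The angular integral of (14) gives $q'=-\int d\Omega\,\varrho$. Each harmonic with $l\ge1$ satisfies the algebraic equation

$$
l(l+1)\varphi_l+\alpha_s\,\varphi_l\times q=\varrho_l .
$$

This has a unique solution, because the map $\varphi\mapsto\varphi\times q$ is antisymmetric. In particular, $\varphi$ vanishes whenever $\varrho$ does.

The field is thus zero for $u<0$, and for $u>t_0$ it is exactly the Coulomb field of the static source. The self-field does not contribute at $\mathbf r=0$, being odd and scaleless. Hence the imaginary part of $\mathbf G^{(2)}$ vanishes for any number of outgoing partons.

### 3.4 Incoming partons

Now add the plane waves (10). The field of the outgoing system is confined to the forward light cone. The plane $n_1\cdot x=0$ touches this cone only on the ray $x_\perp=0$, where $V$ vanishes in dimensional regularization. The cross terms in (12) and the corresponding precession terms therefore vanish. A single incoming parton changes nothing.

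With two incoming partons, the two plane waves cross. Put $\zeta_a=n_a\cdot x$. The source in (12) becomes

$$
g^3\,(T_1\times T_2)\;n_1\cdot n_2\;V^2\,\big[n_{2\nu}\,\delta(\zeta_1)\delta'(\zeta_2)-n_{1\nu}\,\delta'(\zeta_1)\delta(\zeta_2)\big]. \tag{15}
$$

Define $\tau^2=2\zeta_1\zeta_2/(n_1\cdot n_2)=x^2+x_\perp^2$. The retarded solution is

$$
A^{(2)}_\nu=-g^3\,(T_1\times T_2)\;\tau^2\frac{\partial\Psi}{\partial\tau^2}\;\partial_\nu\ln\frac{\zeta_1}{\zeta_2},\qquad
\Psi=\int d^{d-2}y\;D\big(\tau^2-(x_\perp-y)^2\big)\,V(y)^2 . \tag{16}
$$

At $x_\perp=0$ the integral is a beta function:

$$
\Psi_0(\tau)=\frac{\Gamma(-\epsilon)^2\,\Gamma(1+\epsilon)}{32\pi^{2-2\epsilon}\,\Gamma(1-\epsilon)\Gamma(1+2\epsilon)}\,(\tau^2)^{2\epsilon}. \tag{17}
$$

Inside the cone, write $\Psi=\Psi_0\sum_kc_k(x_\perp^2/\tau^2)^k$. The wave equation requires $(k+1)(k+1-\epsilon)\,c_{k+1}=(k-2\epsilon)^2c_k$, so

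$$
\tau^2\frac{\partial\Psi}{\partial\tau^2}=2\epsilon\,\Psi_0\;{}_2F_1\Big(\!-2\epsilon,1-2\epsilon;1-\epsilon;\frac{x_\perp^2}{\tau^2}\Big)
=2\epsilon\,\Psi_0\Big[1+2\epsilon\ln\frac{x^2}{\tau^2}+O(\epsilon^2)\Big]. \tag{18}
$$

Up to a pure gauge and terms of order $\epsilon$, this gives

$$
gA^{(2)}_\nu=-\frac{\alpha_s^2}{\epsilon}\,(T_1\times T_2)\,(\mu^2x^2)^{2\epsilon}\;\partial_\nu\ln\frac{\zeta_1}{\zeta_2}. \tag{19}
$$

The phases of the hard amplitudes change as well. A one-loop amplitude contains the pole $(i\alpha_s/2\epsilon)\,T_a\cdot T_b$ for each pair of partons that are both incoming or both outgoing, when at least one is massless [22]. Compare with the case in which all lines are outgoing. By color conservation, the difference for one incoming parton is a number, common to $\boldsymbol{\cal M}_1$ and ${\cal M}_8$. For two incoming partons there is in addition the matrix

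$$
Z=1+\frac{i\alpha_s}{\epsilon}\Big(\frac{\mu}{m}\Big)^{2\epsilon}\,T_1\cdot T_2 . \tag{20}
$$

It replaces $\mathbf G^{(1)}$ by $Z^\dagger\mathbf G^{(1)}Z$. The commutator needed is

$$
\Big[\sum_aT_a\mathbf n_a\,,\;T_1\cdot T_2\Big]=-i\,(T_1\times T_2)\,(\mathbf n_1-\mathbf n_2).
$$

Adding this contribution to the electric field of (19), I obtain for the imaginary part

$$
\mathbf G^{(2)}=\frac{\alpha_s^2}{t^2}\,(T_1\times T_2)(\mathbf n_1-\mathbf n_2)\left[4(\mu t)^{4\epsilon}-2(\mu t)^{2\epsilon}\Big(\frac\mu m\Big)^{2\epsilon}\right]. \tag{21}
$$

The limit $\epsilon\to0$ is (2).

### 3.5 Two checks

The coefficient $4-2$ can be checked without dimensional regularization. Just after a head-on collision, the longitudinal field is [15]

$$
gE^z=g^4\,(T_1\times T_2)(\nabla V)^2=\frac{4\alpha_s^2}{x_\perp^2}\,T_1\times T_2 .
$$

Its Fourier modes evolve as $J_0(k_\perp\tau)$, which amounts to averaging over a circle of radius $\tau$. On the beam axis the field is therefore $4\alpha_s^2\,T_1\times T_2/\tau^2$. This is (2) with $|\mathbf n_1-\mathbf n_2|=2$. The field seen at time $t$ was created a distance $t$ away from the hard collision, so no change at short distances can remove it.

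Second, the on-shell Fourier transform of (15) is, up to a phase, $g^3\,T_1\times T_2$ times the eikonal vector $n_1/n_1\cdot k-n_2/n_2\cdot k$, multiplied by

$$
\frac{1}{4\pi\epsilon}\,\frac{\Gamma(1-\epsilon)^2\,\Gamma(1+\epsilon)}{\Gamma(1-2\epsilon)}\Big(\frac{4\pi}{k_\perp^2}\Big)^\epsilon .
$$

The same factor, to all orders in $\epsilon$, gives the difference between the one-loop soft currents [23] for two incoming and for two outgoing partons.

## 4 $\chi_J$ production in hadron collisions

### 4.1 Cross sections

Restore the spin index of the pair, writing ${\cal M}_1^{ij}$ (orbital index first) and ${\cal M}_8^{c,l}$. The sum over $\chi_J$ polarizations gives the projector $\Pi_J$ on the trace, antisymmetric or symmetric traceless part, for $J=0,1,2$ respectively.

Inserting (2) in (7) gives the main result. Up to terms of relative order $\alpha_s^2$ without a logarithm, the cross section is (1) plus a term $\delta\sigma_J$, with

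$$
\boxed{\;\frac{d\,\delta\sigma_J}{d\sigma_J^{\rm CS}}=\frac{8\alpha_s^2L}{m\sqrt{2N_c}}\;
\frac{\sum{\cal M}_1^{ij\,\dagger}\,\Pi_J^{ij,kl}\,(\mathbf n_1-\mathbf n_2)^k\;i(T_1\times T_2)^c\,{\cal M}_8^{c,l}}
{\sum{\cal M}_1^{ij\,\dagger}\,\Pi_J^{ij,kl}\,{\cal M}_1^{kl}}\;} \tag{22}
$$

Here $d\sigma_J^{\rm CS}$ is the lowest-order color singlet cross section in the given partonic channel. The sums run over the spins and colors of the light partons. With at most one incoming parton, as in $e^+e^-$ annihilation or direct photoproduction, there is no such term.

### 4.2 The quark channels

It remains to show that (22) is not zero. Consider $q(p_1)\,\bar q(p_2)\to Q\bar Q+g(k)$, in units $M=2m=1$. Let $\hat s=(p_1+p_2)^2$, $\hat t=(p_2-k)^2$ and $\hat u=(p_1-k)^2$, and define

$$
\kappa=\frac{\hat s+1}{\hat s-1},\qquad \rho=\frac{2\sqrt{\hat s}}{\hat s-1},\qquad C=\cos\theta=\frac{\hat t-\hat u}{\hat t+\hat u},\qquad\lambda_\pm=\frac{1\pm C}{2}.
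$$

Then $\rho^2=\kappa^2-1$ and $\rho\sqrt{\hat s}=\kappa+1$.

In the rest frame of the pair, let the gluon move along $\hat{\mathbf z}$, with color $b$ and polarization $\varepsilon=(0,\mathbf e)$, where $\mathbf e=\hat{\mathbf x}$ or $\hat{\mathbf y}$. The incoming directions are

$$
\mathbf n_q=\frac{(\rho\sin\theta,\,0,\,1+\kappa C)}{\kappa+C},\qquad
\mathbf n_{\bar q}=\frac{(-\rho\sin\theta,\,0,\,1-\kappa C)}{\kappa-C}. \tag{23}
$$

The two quark helicities contribute equally. For one of them the Weyl spinors are $\xi_1=(\sqrt{\lambda_+\hat s},\sqrt{\lambda_-})$ and $\xi_2=(-\sqrt{\lambda_-\hat s},\sqrt{\lambda_+})$, and the current is

$$
j^\mu=\xi_2^\dagger\sigma^\mu\xi_1=\Big(-\tfrac{\hat s-1}{2}\sin\theta,\;\sqrt{\hat s}\,C,\;i\sqrt{\hat s},\;-\tfrac{\hat s+1}{2}\sin\theta\Big).
$$

I write $\bar u\gamma^\mu v=(0,\mathbf S)$ for the heavy pair at threshold, and omit a common factor $ig^3$ from both amplitudes.

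*Singlet amplitude.* The two graphs give $t^b\,j_\mu H^\mu/(2\sqrt{N_c}\,\hat s)$, where

$$
H^\mu=\bar u\left[\frac{\not\!\varepsilon\,(\not\!p_Q+\not\!k+m)\gamma^\mu}{2p_Q\cdot k}-\frac{\gamma^\mu(\not\!p_{\bar Q}+\not\!k-m)\not\!\varepsilon}{2p_{\bar Q}\cdot k}\right]v .
$$

To first order in $\mathbf p$, the Dirac equation reduces this to

$$
m^2H^0=-(\mathbf p\cdot\mathbf e)S_z,\qquad m^2\mathbf H=-\kappa(\mathbf p\cdot\mathbf e)\,\mathbf S+(\mathbf S\cdot\mathbf e)\,\mathbf p_\perp+p_zS_z\,\mathbf e .
$$

With $\mathbf a=(C,i,0)$, it follows that

$$
{\cal M}_1^{ij}=\frac{2\,t^b\,h^{ij}}{\sqrt{N_c\hat s}},\qquad
h^{ij}=\kappa\,e^ia^j-a^ie^j-(\mathbf e\cdot\mathbf a)\,\hat z^i\hat z^j-\rho\sin\theta\;e^i\hat z^j . \tag{24}
$$

*Octet amplitude.* The five graphs give

$$
\boldsymbol{\cal M}_8^c=-\frac{1}{\sqrt2}\Big(t^ct^b\,\mathbf L_u+t^bt^c\,\mathbf L_t+[t^c,t^b]\,\mathbf N\Big).
$$

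With $\xi_0=(1,0)$, emission from the light quark line yields

$$
\mathbf L_u=\rho\,e_x\sqrt{\tfrac{\lambda_+}{\lambda_-}}\;\mathbf j-\frac{e_x-ie_y}{\sqrt{\lambda_-}}\,\xi_2^\dagger\boldsymbol\sigma\xi_0,\qquad
\mathbf L_t=\rho\,e_x\sqrt{\tfrac{\lambda_-}{\lambda_+}}\;\mathbf j+\frac{e_x+ie_y}{\sqrt{\lambda_+}}\,\xi_0^\dagger\boldsymbol\sigma\xi_1 .
$$

Emission from the heavy line and the three-gluon graph supply the fractions $1/\hat s$ and $1-1/\hat s$ of

$$
\mathbf N=(\mathbf e\cdot\mathbf j)\,\hat{\mathbf z}+\mathbf e\sin\theta=\lambda_+\mathbf L_t-\lambda_-\mathbf L_u .
$$

The sum is

$$
{\cal M}_8^{c,l}=-\frac{\sqrt2}{\sin\theta}\,Y^{cb}\,\ell^{\,l},\qquad Y^{cb}=\lambda_+t^ct^b+\lambda_-t^bt^c , \tag{25}
$$

where $\boldsymbol\ell=(\kappa C,\,i\kappa,\,-\rho\sin\theta)$ for $\mathbf e=\hat{\mathbf x}$, and $\boldsymbol\ell=(i,\,-C,\,0)$ for $\mathbf e=\hat{\mathbf y}$.

*Spin sums.* Define

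$$
B_J=\sum_{\mathbf e}h^{ij*}\,\Pi_J^{ij,kl}\,h^{kl},\qquad U_J^k=\sum_{\mathbf e}h^{ij*}\,\Pi_J^{ij,kl}\,\ell^{\,l} .
$$

Only the components $U_J^x=X_J$ and $U_J^z=\rho\,C\sin\theta\,Z_J$ are needed. They are listed in Table 1. As a check, $B_J$ and the square of (25) reproduce the kinematic dependence of the known Born cross sections [24].

| $J$ | $B_J$ | $X_J$ | $Z_J$ |
|---|---|---|---|
| 0 | $\frac13(\kappa-2)^2(1+C^2)$ | $\frac13(\kappa-2)(1+\kappa C^2)$ | $\frac13(2-\kappa)$ |
| 1 | $\frac12(\kappa+1)^2(1+C^2)+\rho^2(1-C^2)$ | $\frac12(\kappa+1)[2\kappa-1-(\kappa-2)C^2]$ | $\frac12(\kappa-1)$ |
| 2 | $\frac16(7\kappa^2-10\kappa+7)(1+C^2)+\rho^2(1-C^2)$ | $\frac16[(2\kappa-1)(3\kappa-1)+(\kappa-2)(\kappa-3)C^2]$ | $\frac16(5-\kappa)$ |

Table 1: Spin sums for the Born term and for the interference.

*Color sums.* The quark, antiquark and gluon operators $T^d$ act on $Y^{cb}$ as $-Y^{cb}t^d$, $t^dY^{cb}$ and $-if^{dbb'}Y^{cb'}$. Use $f^{cde}t^dt^e=\frac i2N_ct^c$ and $f^{cde}t^dt^bt^e=-\frac i4\delta^{bc}$. Then

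$$
{\cal C}\equiv\frac{{\rm tr}\,[t^b\,i(T_1\times T_2)^c\,Y^{cb}]}{{\rm tr}\,[t^bt^b]}=
\begin{cases}-1/4, & (1,2)=(q,\bar q),\\[2pt] N_c^2\lambda_-/4, & (1,2)=(q,g).\end{cases}
$$

The right-hand side of (22) becomes

$$
-8\alpha_s^2L\;{\cal C}\;\frac{\sqrt{\hat s}}{\sin\theta}\;\frac{(\mathbf n_1-\mathbf n_2)\cdot\mathbf U_J}{B_J}.
$$

For $q\bar q\to\chi_Jg$, (23) gives $\mathbf n_q-\mathbf n_{\bar q}=2\rho\,(\kappa\sin\theta,0,\rho C)/(\kappa^2-C^2)$. Thus

$$
\frac{d\,\delta\sigma_J}{d\sigma_J^{\rm CS}}=4\alpha_s^2L\;\frac{\kappa+1}{\kappa^2-C^2}\;\frac{F_J}{B_J}, \tag{26}
$$

where $F_J=\kappa X_J+\rho^2C^2Z_J$. Explicitly,

$$
\begin{aligned}
F_0&=\tfrac13(\kappa-2)(\kappa+C^2),\\
F_1&=\tfrac12(\kappa+1)\big[\kappa(2\kappa-1)+C^2\big],\\
F_2&=\tfrac16\big[\kappa(2\kappa-1)(3\kappa-1)+(7\kappa-5)C^2\big].
\end{aligned} \tag{27}
$$

Since $\kappa>1$, $F_1$ and $F_2$ are positive throughout the physical region. The term therefore survives integration over $p_t$ at fixed $\hat s$.

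For $qg\to\chi_Jq$, the spin sums are continued as rational functions to the region in which $\hat u$ is the squared cms energy and $\hat s<0$. The relevant vector is now $\mathbf n_q-\hat{\mathbf z}$, and

$$
\frac{d\,\delta\sigma_J}{d\sigma_J^{\rm CS}}=-N_c^2\,\alpha_s^2L\;\frac{(\kappa+1)(1-C)}{\kappa+C}\;\frac{X_J-(\kappa-1)\,C(1-C)\,Z_J}{B_J}. \tag{28}
$$

The gluon fusion channel is covered by (22), but I have not evaluated it.

### 4.3 Factorization and matching

The term (26) cannot be part of a short-distance coefficient, because it depends on the binding through $\bar E$. It cannot be part of a universal matrix element either, because it would then also appear in processes with at most one incoming parton.

Even a shift of the matrix elements by amounts of order $\alpha_s^2L$, made for this channel alone, does not reproduce it. Such a shift adds a linear combination of tree cross sections for $q\bar q\to Q\bar Q[n]\,g$. For every $n$, these are rational functions whose denominators contain only $\hat s$, $\hat t$, $\hat u$ and $\hat s-M^2$. In contrast, $\delta\sigma_J$ contains the denominator

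$$
\kappa^2-C^2=\frac{4(M^2-\hat t)(M^2-\hat u)}{(\hat s-M^2)^2},
$$

and none of the $F_J$ vanishes identically at $C^2=\kappa^2$. Nor can the channels with an incoming gluon compensate, since they drop out of the difference between $p\bar p$ and $pp$ collisions. This establishes that (1) fails at NNLO.

Equation (21) also shows why the usual test does not detect the failure. Inserted in (7), its two terms give

$$
\frac1\epsilon\Big(\frac{\mu}{\bar E}\Big)^{4\epsilon}-\frac1\epsilon\Big(\frac{\mu}{\bar E}\Big)^{2\epsilon}\Big(\frac\mu m\Big)^{2\epsilon}+{\rm const}
\;=\;2\ln\frac m{\bar E}+{\rm const}. \tag{29}
$$

The poles cancel between the two-loop ultrasoft region and the mixed hard–ultrasoft region. None is left to appear in the two-loop hard coefficient. If one matches with free quarks, then $k(t)=1$ and both terms are scaleless. An infrared finite coefficient is therefore not sufficient for factorization.

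### 4.4 Large $p_t$ and real quarkonia

At high energy and fixed angle $\kappa\to1$, and (26) becomes

$$
\frac{d\,\delta\sigma_J}{d\sigma_J^{\rm CS}}\to\frac{8\alpha_s^2L}{\sin^2\theta}\times\Big(-1,\;\tfrac12,\;\tfrac12\Big),\qquad J=0,1,2 . \tag{30}
$$

The new term thus falls as $1/p_t^6$, like the lowest-order singlet cross section. It is suppressed by $M^2/p_t^2$ relative to gluon fragmentation, and does not conflict with factorization at leading power in $p_t$. I have not examined how it is represented in the power-suppressed fragmentation functions of Ref. [7].

There is no factor $1/\pi^2$ in (30). For orientation, $\alpha_s=0.2$ and $v^2=0.08$ give $\alpha_s^2L\approx0.1$, so the term need not be small compared with the singlet Born term. This is not a prediction for bottomonium or charmonium. There $mv^2\sim\Lambda$, and the upper end of the time integral (6) is non-perturbative.

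The same field can also connect $P$-wave octet pairs to $S$-wave singlets. Power counting suggests an interference of relative order $v^2$ in $J/\psi$ production, compared with $v^4$ for the usual octet terms. I have not calculated it.

## 5 Conclusion

Outgoing light-like partons leave no classical field behind them, and a single incoming parton does not change this. Two incoming partons do, and their field acts on the heavy quark pair from its creation until it binds.

For $P$-wave quarkonia, the result is the singlet–octet interference (22), of relative order $\alpha_s^2\ln(1/v^2)$ and unsuppressed by powers of $v$ or $\Lambda/m$. It depends on both the binding energy and the beam directions, so the factorization formula (1) does not hold for hadron collisions at $p_t\sim m$ beyond next-to-leading order. An NNLO treatment of $\chi_J$ hadroproduction must include the correlator (8) alongside the NRQCD matrix elements. Whether (1) holds to all orders at leading power in $p_t$, or in processes with at most one incoming parton, is not decided here.
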